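# Lowest Unique Bid Auctions Have a Unique Symmetric Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract**

In a lowest unique bid auction, each of $n$ players may pay a fee and submit a positive integer, and the smallest integer submitted by exactly one player wins. The symmetric equilibrium is known to be unique when the number of players is Poisson distributed. For a fixed number of players, equilibria have been computed numerically, but to our knowledge their uniqueness has remained open, even for the lowest unique positive integer (LUPI) game, which has a constant prize and no fee.

We prove that there is exactly one symmetric equilibrium for every $n\ge3$, every finite or infinite range of bids, every nonincreasing sequence of prizes and every entry fee. The proof rests on an occupancy inequality: from the fifth ball on, adding a ball multiplies the probability that no cell holds exactly one ball by at most $3/2$, whatever the cell probabilities. We then show that in the LUPI game with unbounded bids, the equilibrium is within $O(\log^2 n/n)$ of the Poisson equilibrium in total variation.

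## 1 Introduction

Games won by the smallest number that nobody else has chosen have been run as a national lottery in Sweden [9] and as a selling format on many auction sites [10, 12]. A player wants to bid low, but also to avoid her rivals, and she must decide whether bidding is worth the fee at all. These games have many asymmetric equilibria [6]. Anonymous players cannot coordinate on those, so field and laboratory data are compared with a symmetric mixed equilibrium. Is there only one?

The question has been answered for a modified game, in which the number of players is a Poisson random variable. The numbers of bids on different integers are then independent, and the equilibrium conditions reduce to a monotone one-dimensional recursion [8, 9]. With exactly $n$ players, each condition involves all the lower bids, and their effects have different signs. Extra probability on a popular number makes it less likely to be unique, which helps higher bids. Extra probability on an unpopular number hurts them.

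A second question concerns the Poisson model itself, which is also used for auctions whose size is announced in advance [10]. How far is its prediction from the equilibrium of the game actually played?

**Our contributions.** We first describe the symmetric equilibria in terms of a single parameter (§3), and prove the occupancy inequalities that control the dependence on this parameter (§4).

Our main result (§5) is that the symmetric equilibrium exists and is unique for every $n\ge 3$, every range of bids, every nonincreasing prize sequence and every fee. Everybody enters when the fee is below a threshold, and above it participation strictly decreases with the fee. The proof divides the bids according to whether their probability exceeds $3/(2n-1)$. We track the popular bids one at a time, and the others through their partial sums.

We then turn to the LUPI game with unbounded bids (§6). For $n\ge5$, each player wins with probability between $1/(n+3/2)$ and $1/n$. The equilibrium is within $O(\log^2n/n)$ of the Poisson equilibrium, and is asymptotically uniform on the first $n/\ln n$ integers.

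**Related work.** Östling, Wang, Chou and Camerer [9] prove uniqueness for the Poisson LUPI game and solve small instances with fixed $n$. Mohlin, Östling and Wang [8] prove uniqueness for the Poisson auction. Pigolotti et al. [10] solve the Poisson recursion by a telescoping sum, which we also use, and derive the cutoff near $n/\ln n$ from a continuum approximation.

For fixed $n$, Flitney [4] finds the unique symmetric equilibrium with three players and three bids. Rapoport, Otsubo, Kim and Stein [11] and Baek and Bernhardsson [1] compute equilibria numerically. The construction in §3, which guesses the payoff and solves for the probabilities in order, is theirs; we prove that exactly one guess succeeds. Houba, van der Laan and Veldhuizen [6] study the auction with endogenous entry. They characterize the symmetric equilibrium with the lowest payoff and give numerical evidence for its stability. Our theorem shows that there is no other. We handle entry as Ghosh and McAfee [5] do for rank-order contests: either everybody enters or the payoff is zero, and indifference determines the distribution.

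Auctions with several bids per player [3, 12] are a different game, and our results do not cover them. Log-concavity results for urns are known when the occupancies are confined to intervals [7]. Our constraint, that an occupancy differ from one, is not of this kind.

## 2 Model

There are $n\ge3$ risk-neutral players. We write $m=n-1$ and $M=n-2$ throughout.

**The auction.** The bids are the positive integers $k\le L$, where $2\le L\le\infty$. Each player either stays out and gets $0$, or pays a fee $c\ge0$ and submits one bid. If $k$ is the lowest bid made by exactly one player, that player receives $v_k$, where $v_1\ge v_2\ge\cdots>0$. If there is no such bid, nobody wins. We assume $c<v_1$, since otherwise the only symmetric equilibrium is to stay out.

The LUPI game has $v_k=1$ and $c=0$. An auction for an item of value $V$ in which the winner pays her bid has $v_k=V-k$ for $k<V$.

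**Winning probabilities.** We express these through an occupancy problem. Let $g_z(t)=e^{zt}-zt$, and let $[t^r]$ extract the coefficient of $t^r$.

**Definition 2.1.** *A system $(\mathbf z;f)$ consists of ordinary cells with masses $z_1,\dots,z_d\ge0$ and one free cell with mass $f\ge0$. Its total mass is $Z=f+\sum_l z_l$, and*
$$A_r(\mathbf z;f)=r!\,[t^r]\;e^{ft}\prod_{l}g_{z_l}(t).$$

Give a placement of $r$ labelled balls a weight equal to the product, over the balls, of the masses of their cells. Then $A_r$ is the total weight of the placements in which no ordinary cell holds exactly one ball. It is a homogeneous polynomial of degree $r$ with nonnegative coefficients, and $f^r\le A_r\le Z^r$. For $r\ge2$ it contains each monomial $z_l^r$.

Write $A_r^{(l)}\le A_r$ for the same quantity with cell $l$ deleted. Since $\partial_zg_z=t(g_z+zt-1)$,
$$\frac{\partial A_r}{\partial f}=rA_{r-1},\qquad 
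\frac{\partial A_r}{\partial z_l}=r\Big(A_{r-1}+(r-1)z_lA^{(l)}_{r-2}-A^{(l)}_{r-1}\Big).\tag{1}$$

**Solution concept.** A symmetric strategy is a sequence $p_k\ge0$ with $\sum_kp_k\le1$; the remaining probability goes to staying out. Put $S_k=1-p_1-\dots-p_k$. Against $m$ rivals using $p$, bid $k$ wins with probability
$$w_k=A_m(p_1,\dots,p_{k-1};S_k).$$

**Definition 2.2.** *The strategy $p$ is a symmetric equilibrium if there is $U\ge c$ such that $v_kw_k\le U$ for all $k$, with equality when $p_k>0$, and such that $U=c$ if $\sum_kp_k<1$.*

This is the usual Nash condition, with equilibrium payoff $U-c$.

## 3 Equilibrium Analysis

We start by comparing two consecutive bids.

**Lemma 3.1.** *Suppose $x,y,s\ge0$ and $A_m(\mathbf z,x;s)\ge A_m(\mathbf z;s+y)$. Then $y\le x$. If moreover $x,\theta>0$ and $MA_{M-1}(\mathbf z;f)\le\theta A_M(\mathbf z;f)$ for all $f\in[s,s+x]$, then*
$$e^{\theta y}\le e^{\theta x}-\theta x .$$

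*Proof.* Let $\phi(f)=A_M(\mathbf z;f)$. We have $A_m(\mathbf z,x;s)=A_m(\mathbf z;s+x)-mx\phi(s)$, so the hypothesis reads
$$\int_y^x\phi(s+t)\,dt\ge x\phi(s).\tag{2}$$
Since $\phi>0$ on $(0,\infty)$, this gives $y\le x$. The further hypothesis says $\phi'\le\theta\phi$. Hence $\phi(s+t)\le e^{\theta t}\phi(s)$ on $[0,x]$, and in particular $\phi(s)>0$. Substituting into (2) gives the result. □

If $p_{k+1}>0$ in an equilibrium, then $w_{k+1}=U/v_{k+1}\ge w_k$, and the lemma gives $p_{k+1}\le p_k$. Some entry occurs because $c<v_1$, so $p_1>0$. Also $p_1<1$, since otherwise bid 1 always loses and bid 2 always wins. Thus $U=v_1(1-p_1)^m$. We use $T=1/(1-p_1)$ as a parameter and multiply all probabilities by $T$.

**Definition 3.1.** *Let $b_k=v_1/v_k$. For $T\ge1$, put $s_0=T$, $s_1=1$ and $x_k=s_{k-1}-s_k$. For $k\ge2$, let $s_k$ be the point of $[0,s_{k-1}]$ at which the strictly increasing function $s\mapsto A_m(x_1,\dots,x_{k-1};s)$ is closest to $b_k$. Put*
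$$W_k=A_m(x_1,\dots,x_{k-1};s_k),\qquad s_\infty=\lim_k s_k .$$
*We call $T$ feasible if $W_k\le b_k$ for every bid $k$.*

By construction,
$$x_k>0\ \Rightarrow\ W_k\ge b_k,\qquad s_k>0\ \Rightarrow\ W_k\le b_k.\tag{3}$$
If $x_k=0$ then $x_{k+1}=0$, because either $s_k=0$ or $A_m(x_1,\dots,x_k;s_k)=W_k\le b_{k+1}$. So whenever $x_k>0$, (3) and Lemma 3.1 give
$$W_i=b_i\ \ (i<k),\qquad W_1\le\dots\le W_k,\qquad x_1\ge\dots\ge x_k.\tag{4}$$

Each of $s_k$, $x_k$ and $W_k$ is a continuous semialgebraic function of $T$. Outside a finite set, each is therefore continuously differentiable and has locally constant sign [2].

**Lemma 3.2.** *The symmetric equilibria are exactly the sequences $p_k=x_k(T)/T$ for which $T$ is feasible, $v_1T^{-m}\ge c$, and either $s_L(T)=0$ or $v_1T^{-m}=c$.*

*Proof.* Given an equilibrium, put $T=1/(1-p_1)$, so that $U=v_1T^{-m}$. Then $T^mw_k\le b_k$, with equality unless $S_k=S_{k-1}$. By homogeneity and induction, $TS_k=s_k(T)$, and the conditions follow. Conversely, for such a $T$, (3) verifies Definition 2.2 with $U=v_1T^{-m}$. □

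## 4 Placements without Singletons

To follow the construction as $T$ varies, we need to know how $A_r$ changes when a ball is added. We first bound its growth from above.

**Proposition 4.1.** *For $r=3$ and for all $r\ge5$, every system satisfies $A_r\le\frac32ZA_{r-1}$.*

Some values of $r$ must be excluded. With $f=0$ and many equal cells, $A_4/(ZA_3)$ tends to $3$. In the same limit $A_6/(ZA_5)$ tends to $3/2$, so the constant is sharp.

*Proof.* **Case 1: $r\ge6$.** The *pattern* of a placement consists of the set of balls in the free cell and the partition of the other balls into blocks that share a cell. Let $\mu(\pi)$ be the total weight of the placements with pattern $\pi$. Call $\pi$ *good* if it has no singleton block, and *nearly good* if it has exactly one. Let $u$ be its number of blocks of size two (pairs), $h$ its number of balls in larger blocks, and $i$ its number of free balls.

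Count placements with a marked ball whose removal leaves a good pattern. This gives
$$rZA_{r-1}=\sum_{\text{good}}(r-2u)\mu+\sum_{\text{nearly good}}\mu .$$
A good pattern has $r=2u+h+i$, so
$$r(3ZA_{r-1}-2A_r)=\sum_{\text{good}}(i+h-4u)\mu+3\sum_{\text{nearly good}}\mu.\tag{5}$$

A *move* takes one ball from a pair of a good pattern and adds it to another block, say of size $a\ge2$. The result is nearly good. A move does not decrease $\mu$, because for any two cell masses $x,y$,
$$x^2y^a+x^ay^2\le xy^{a+1}+x^{a+1}y .$$
A nearly good pattern with $h'>0$ balls in larger blocks results from exactly $h'$ moves. We divide its coefficient $3$ in (5) equally among them. A good pattern has $2u(u-1)$ moves into pairs, each with $h'=h+3$. If $h>0$, it also has at least $2u$ moves into larger blocks, each with $h'=h+1$. Hence (5) is at least
$$\sum_{\text{good}}E\mu+3\sum_{\text{nearly good},\,h=0}\mu,\qquad 
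E=i+h-4u+\frac{6u(u-1)}{h+3}+\frac{6u}{h+1}\mathbf 1_{h>0}.$$

For $h\ge4$, $E-i$ is a quadratic in $u$ with positive leading coefficient and discriminant
$$\Big(4-\frac{12}{(h+1)(h+3)}\Big)^2-\frac{24h}{h+3}.$$
This is negative: for $h=4,5$ by substitution, and for $h\ge6$ because $24h/(h+3)\ge16$. For $h=3$, $E=i+(u-2)(u-\frac32)\ge0$, since $u$ is an integer. For $h=0$, $E=i+2u(u-3)$. As $r\ge6$, this is negative only when $u=2$ and $i\in\{2,3\}$, where it equals $i-4$.

We offset these last patterns using two other kinds:

- those with a pair, a singleton and $i+1$ free balls, which have coefficient $3$;
- those with a triple, a pair and $i-1$ free balls, which have coefficient $i-\frac12$.

Fix the two occupied ordinary cells, with masses $x,y$. Apart from the common factor $r!\,xyf^{i-1}/i!$, the three kinds together contribute
$$(x+y)\Big(\frac{3f^2}{2(i+1)}+\frac{i(i-\frac12)xy}{12}\Big)-\frac{4-i}{4}xyf
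\ \ge\ \frac{(x+y)(f^2+xy)}4-xyf\ \ge\ 0 .$$

**Case 2: $r=3$ or $r=5$.** Put $P=\sum_l z_l$, $\sigma_a=\sum_l z_l^a$ and $\sigma_{ab}=\sum_{k\ne l}z_k^az_l^b$. We may assume $P>0$. Let $B_4=\sigma_4+3\sigma_{22}$ and $B_5=\sigma_5+10\sigma_{32}$. Then $A_2=\sigma_2+f^2$, $A_3=\sigma_3+3f\sigma_2+f^3$, and
$$A_4=B_4+4f\sigma_3+6f^2\sigma_2+f^4,\qquad A_5=B_5+5fB_4+10f^2\sigma_3+10f^3\sigma_2+f^5.\tag{6}$$

Using $\sigma_3\le P\sigma_2$, $\sigma_2\le P^2$ and the AM–GM inequality,
$$\tfrac32ZA_2-A_3\ge\tfrac12P\sigma_2+\tfrac32Pf^2-\tfrac32f\sigma_2\ge(\sqrt3-\tfrac32)f\sigma_2\ge0 .$$

Next,
$$\tfrac32ZA_4-A_5=C_0+C_1f+C_2f^2+\big(\sigma_3f^2-\sigma_2f^3+\tfrac32Pf^4\big)+\tfrac12f^5,$$
where $C_0=\frac32PB_4-B_5$, $C_1=6P\sigma_3-\frac72B_4$ and $C_2=4\sigma_3+9\sigma_{21}$. The bracket is nonnegative because $P\sigma_3\ge\sigma_2^2$. The inequalities
$$P\sigma_4\ge\sigma_5+\sigma_{32},\quad P\sigma_{22}\ge2\sigma_{32},\quad P\sigma_3\ge\sigma_4+\sigma_{22},\quad P\sigma_{21}\ge2\sigma_{22}$$
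give $C_0\ge P\sigma_{22}/4$, $C_1\ge-\frac92\sigma_{22}$ and $C_2\ge22\sigma_{22}/P$. Therefore
$$C_0+C_1f+C_2f^2\ge(\sqrt{22}-\tfrac92)\sigma_{22}f\ge0 .\qquad\square$$

Applying this upper bound with one cell deleted produces lower bounds for the whole system.

**Lemma 4.1.** *Consider a system with $Z>1$, and put*
$$\kappa=\min\Big\{1,\frac{2(r-1)}{3(Z-1)}\Big\},\qquad I=\sum_{l:\,z_l<1}z_l(1-z_l).$$

1. *If $r\ge6$, then $A_r\ge\kappa Z\big(1-\frac I{Z-1}\big)A_{r-1}$.*
2. *If $r\ge4$, $f\ge1$ and every $z_l\ge1$, then $A_r\ge\min\{Z,2r/3\}A_{r-1}$.*

*Proof.* Suppose first that $r=4$ or $r\ge6$. By Proposition 4.1,
$$A^{(l)}_{r-1}\le\tfrac32(Z-z_l)A^{(l)}_{r-2}.\tag{7}$$
Let $\alpha_l=\kappa$ if $z_l\ge1$, and $\alpha_l=\kappa z_l(Z-1)/(Z-z_l)$ otherwise. In both cases $\alpha_l\le1$ and $\frac32(Z-z_l)\alpha_l\le(r-1)z_l$. So (1) and (7) give
$$\partial A_r/\partial z_l\ge r\big(A_{r-1}-(1-\alpha_l)A^{(l)}_{r-1}\big)\ge r\alpha_lA_{r-1}.$$
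By Euler's identity for homogeneous polynomials,
$$A_r\ge\Big(f+\sum_l\alpha_lz_l\Big)A_{r-1}.$$
Part 1 follows because $\alpha_l\ge\kappa\big(1-(1-z_l)\frac Z{Z-1}\big)$ when $z_l<1$. In part 2, the factor is $f+\kappa(Z-f)\ge1+\kappa(Z-1)\ge\min\{Z,2r/3\}$.

It remains to prove part 2 for $r=5$. With at most one ordinary cell, (7) is trivial and the same argument applies. With two or more, $B_4\ge\sum_l z_l^2(z_l^2+3)$ and $B_5\ge\sum_l z_l^2(z_l^3+10)$. By (6),
$$A_5-\tfrac{10}3A_4\ge\sum_lz_l^2R(z_l)-f^4(\tfrac{10}3-f),$$
where
$$R(z)=z^3+10+(5f-\tfrac{10}3)(z^2+3)+(10f^2-\tfrac{40}3f)z+10f^3-20f^2 .$$
For $f,z\ge1$ we have $R'(z)\ge3$. Also
$$R(1)\ge10f^2(f-1)+\tfrac{13}3\ge3f^3\ge f^4(\tfrac{10}3-f).$$
Hence $A_5\ge\frac{10}3A_4$. □

The last lemma of this section says that, between two sufficiently light cells, shifting mass towards the heavier one does not decrease $A_m$.

**Lemma 4.2.** *Consider a system and an index $j\ge2$ with $z_1\ge\dots\ge z_{j+1}>0$. Put $J=(z_1+\dots+z_j+f)/z_j$. Suppose that either $M\le5$, or*
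$$z_{j+1}\le\tfrac78z_j\quad\text{and}\quad J\ge\tfrac23M-\tfrac65 .$$
*Then $\partial A_m/\partial z_j\ge\partial A_m/\partial z_{j+1}$.*

*Proof.* Rescale so that $z_j=1$, and write $y=z_{j+1}$. Expanding in powers of $t$,
$$(e^t-1)g_y(t)-(e^{yt}-1)g_1(t)=(1-y)\,t\,\chi(t),$$
where
$$\chi(t)=\sum_{i\ge0}\chi_i\frac{t^i}{i!},\qquad\chi_i=\frac1{i+1}\sum_{a=0}^iy^a-\sum_{a=1}^{i-1}y^a .$$
The difference of the two derivatives is therefore
$$m!\,(1-y)\,[t^{M-1}]\;\chi(t)\,e^{ft}\prod_{l\ne j,j+1}g_{z_l}(t).$$
Let $G=e^{ft}\prod_{l<j}g_{z_l}$. Each $g_z$ has nonnegative coefficients, so it suffices to show that $[t^r]G\chi\ge0$ for all $r\le M-1$.

We have $\chi_0=1$ and $\chi_1=(1+y)/2$. For $i\ge2$, let $\bar y_i$ be the mean of $y,\dots,y^{i-1}$. By convexity of $a\mapsto y^a$, the mean of $1,\dots,y^i$ is at least $\bar y_i$. Hence
$$\chi_i\ge-(i-2)\bar y_i.\tag{8}$$

**Case 1: $r\le4$.** The numbers $r![t^r]g_{z_1}\chi$ for $r=0,\dots,4$ are
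$$1,\quad\chi_1,\quad z_1^2+\chi_2,\quad z_1^3+3z_1^2\chi_1+\chi_3,\quad z_1^4+4z_1^3\chi_1+6z_1^2\chi_2+\chi_4 .$$
They are nonnegative by (8), since $z_1\ge1$ and $\chi_1\ge\frac12$. Multiplying by the other factors of $G$ preserves this. In particular, the lemma holds when $M\le5$.

**Case 2: $5\le r\le M-1$.** Let
$$Q(i)=1-\frac{7i}{18}-\frac{i(i-1)}9=\frac{(2-i)(2i+9)}{18}.$$
Then $Q(0)=1$, $Q(1)=\frac{11}{18}$, and $Q(i)\le-\frac56(i-2)$ for $i\ge2$. For $i\ge3$ we have $\bar y_i\le(y+y^2)/2<\frac56$. By (8), $\chi_i\ge\varepsilon Q(i)$ for every $i$, where $\varepsilon=1$ if $y\ge\frac29$ and $\varepsilon=\frac12$ otherwise.

Put $c_r=[t^r]e^tG=A_r(z_1,\dots,z_{j-1};f+1)/r!$. We obtain
$$[t^r]G\chi\ge\varepsilon\big(c_r-\tfrac7{18}c_{r-1}-\tfrac19c_{r-2}\big).$$
The system defining $c_r$ has total mass $J\ge\frac23r-\frac8{15}$. This is at least $\frac23(r-1)$, and at least $\frac59r$ because $r\ge5$. Part 2 of Lemma 4.1 now gives $c_{r-2}\le\frac32c_{r-1}$ and $c_{r-1}\le\frac95c_r$. The right-hand side is nonnegative, since $\frac95(\frac7{18}+\frac16)=1$. □

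## 5 Uniqueness of Equilibrium

We return to the construction of §3. Put
$$\tau=\frac{3T}{2n-1},\qquad \xi_j=x_j/\tau .$$
In units of $\tau$, the total mass is $\frac23M+1$. The next lemma shows that the sequence decays quickly once it falls to $\tau$. This will supply the hypotheses of Lemma 4.2.

**Lemma 5.1.** *Suppose $M\ge6$, $x_k>0$, $j<k$ and $\xi_j\le1$. Then*
$$2\xi_j\le e^{2\xi_j}-e^{2\xi_{j+1}}.\tag{9}$$
*Consequently $\xi_{j+1}\le\frac78\xi_j$ and $\xi_{j+1}+\dots+\xi_k<\frac{11}5$.*

*Proof.* We prove (9) by induction on $j$. By (4) and Lemma 3.1, it suffices to show $A_M\ge\frac M2A_{M-1}$ for the systems $(\xi_1,\dots,\xi_{j-1};f)$ with $\tau f\in[s_{j+1},s_{j+1}+x_j]$. Such a system has total mass
$$Z=\tfrac23M+1-2\delta\quad\text{for some }0\le\delta\le\xi_j .$$

Let $\psi(t)=e^{2t}(1-t)$. This function is concave on $[0,1]$, has its maximum at $\frac12$, and has integral $(e^2-3)/4<1.1$. For $l<j$ with $\xi_l<1$, the induction hypothesis gives
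$$\xi_l(1-\xi_l)\le(1-\xi_l)\int_{\xi_{l+1}}^{\xi_l}e^{2t}dt\le\int_{\xi_{l+1}}^{\xi_l}\psi(t)\,dt.\tag{10}$$
So the quantity $I$ of Lemma 4.1 is at most $\int_\delta^1\psi$. By that lemma with $r=M$, it is enough to show that $\gamma=\kappa Z(1-\frac I{Z-1})$ is at least $M/2$.

**Case 1: $\delta\ge\frac13$.** Here $\kappa=1$ and $Z\ge3$. By concavity,
$$I\le(1-\delta)\psi\big(\tfrac{1+\delta}2\big)\le(1-\delta)\psi(\tfrac23)\le\tfrac43(1-\delta).$$
Thus $\gamma\ge Z-2(1-\delta)=\frac23M-1\ge M/2$.

**Case 2: $\delta<\frac13$.** Since $\psi\ge1$ on $[0,\delta]$, we have $I\le1.1-\delta$, and so $I/(Z-1)\le1.65/M$. Also
$$\kappa Z=\tfrac23(M-1)\frac Z{Z-1}\ge\tfrac23(M-1)\Big(1+\frac{1.5}M\Big).$$
Therefore
$$\frac\gamma M\ge\frac23\Big(1-\frac1M\Big)\Big(1-\frac{0.15}M-\frac{2.475}{M^2}\Big).$$
The right-hand side increases with $M$, and equals $145/288>1/2$ at $M=6$. This proves (9).

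From (9), $\xi_j\le e^2(\xi_j-\xi_{j+1})$, so $\xi_{j+1}\le\frac78\xi_j$. Summing (9) over the indices $j,\dots,k-1$, and adding $2\xi_k\le e^{2\xi_k}-1$, gives
$$\xi_{j+1}+\dots+\xi_k\le\tfrac12(e^{2\xi_j}-1-2\xi_j)\le\tfrac12(e^2-3)<\tfrac{11}5 .\qquad\square$$

We can now prove the main lemma. Although a larger $T$ supplies more mass, it leaves less mass after every step. Primes denote derivatives in $T$.

**Lemma 5.2.** *Fix a bid $k\ge2$. At all but finitely many $T$ with $x_k(T)>0$:*

1. *if $s_k>0$, then $s_k'\le-(1-1/T)^M$;*
2. *if $s_k=0$, then $W_k'>0$.*

*In particular, every $s_k$ is nonincreasing on $[1,\infty)$.*

*Proof.* Take $T$ near which $s_1,\dots,s_k$ are differentiable and have constant signs. For $2\le i\le k$, evaluate the partial derivatives of $A_m$ at $(x_1,\dots,x_{i-1};s_i)$. Write $a_{ij}\ge0$ for the derivative in the $j$th ordinary mass, and $a_{i0}\ge 0$ for the derivative in the free mass.

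If $M\le5$, put $K=2$. Otherwise let $K$ be the least $j\in\{2,\dots,k\}$ with $x_j\le\tau$, or $K=k$ if there is none. We claim that for every $i$,
$$a_{ij}\ge a_{i0}\quad(2\le j<\min\{i,K\}),\qquad\qquad a_{ij}\ge a_{i,j+1}\quad(K\le j\le i-2).\tag{11}$$

In the first range, $M\ge6$ and $x_j>\tau$, which means $Mx_j>\frac32(T-x_j)$. The system has total mass at most $T$, so (1) and Proposition 4.1 give
$$a_{ij}-a_{i0}=m\big(Mx_jA^{(j)}_{M-1}-A_M^{(j)}\big)\ge0 .$$
In the second range we apply Lemma 4.2. Its hypotheses for $M\ge6$ follow from Lemma 5.1, since $x_j\le\tau$ and
$$x_1+\dots+x_j+s_i=T-(x_{j+1}+\dots+x_i)\ge\tau\big(\tfrac23M-\tfrac65\big).$$
This proves (11).

Put $X_i=-s_i'$. Then $X_1=0$, $x_1'=1$, and $x_i'=X_i-X_{i-1}$ for $i\ge2$. The chain rule gives
$$W_i'=D_i-a_{i0}X_i,\qquad D_i=a_{i1}+\sum_{j=2}^{i-1}a_{ij}x_j'.$$
We show by induction on $i=2,\dots,k$ that
$$D_i\ge a_{i1}+a_{i0}X_{\min\{i,K\}-1}.\tag{12}$$

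For each earlier index $2\le j<i$, (4) gives $W_j'=0$, and $a_{j0}>0$ because $s_j>0$. So (12) for $j$ implies $X_j\ge X_{\min\{j,K\}-1}$. For these indices, then, $x_j'\ge0$ if $j<K$, and
$$Y_j:=x_K'+\dots+x_j'=X_j-X_{K-1}\ge0\quad\text{if } j\ge K.$$
By the first part of (11), the terms of $D_i$ with $2\le j<\min\{i,K\}$ sum to at least $a_{i0}X_{\min\{i,K\}-1}\ge0$. If $i>K$, summation by parts and the second part of (11) handle the other terms:
$$\sum_{j=K}^{i-1}a_{ij}x_j'=a_{i,i-1}Y_{i-1}+\sum_{j=K}^{i-2}(a_{ij}-a_{i,j+1})Y_j\ge0 .$$
This proves (12).

In particular, $D_k\ge a_{k1}\ge m(T-1)^M>0$. If $s_k>0$, then $W_k'=0$ by (3), and part 1 follows from $a_{k0}\le mT^M$. If $s_k=0$, then $X_k=0$ and $W_k'=D_k$.

Finally, $[1,\infty)$ splits into finitely many intervals, on each of which $s_k=s_{k-1}$, or $s_k=0$, or part 1 applies. Monotonicity follows by continuity and induction on $k$. □

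This determines which values of the parameter are feasible.

**Lemma 5.3.** *The feasible set is an interval $[1,T^*]$ with $1<T^*<\infty$. Moreover $s_L>0$ on $[1,T^*)$, and $s_L(T^*)=0$.*

*Proof.* The feasible set is closed and contains $1$. It is bounded because $W_2\ge(T-1)^m$. Let $T^*$ be its maximum.

*Below $T^*$.* We show by induction that every $s_k$ is positive on $[1,T^*)$, starting from $s_1=1$. Suppose this holds for $s_{k-1}$, but $s_k(T)=0$ for some $T<T^*$. Then $s_k=0$ and $x_k>0$ throughout $[T,T^*)$. By (3) and Lemma 5.2, $W_k(T^*)>W_k(T)\ge b_k$, a contradiction. By (3), every $T<T^*$ is thus feasible.

When $L=\infty$ we also need $s_\infty(T)>0$. If $x_2(T)=0$, then $s_\infty(T)=1$. Otherwise $T>1$ and $x_2>0$ on $[T,T^*]$. Fix $k\ge2$. Near all but finitely many points of this interval, $s_k$ agrees with $s_i$, where $i\in\{2,\dots,k\}$ is the last index with $x_i>0$. Lemma 5.2 then gives
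$$s_k(T)\ge(T^*-T)(1-1/T)^M,$$
a positive bound independent of $k$.

*At $T^*$.* Suppose $\sigma=s_L(T^*)>0$. We find $T>T^*$ with every $s_k(T)>0$, which by (3) contradicts maximality. For finite $L$, continuity suffices.

Let $L=\infty$. In (2), applied to bids $i$ and $i+1$, we have $\phi(s)\ge s^M$ and $\phi'\le MT^{M-1}$. Rewriting (2) as $y\phi(s)\le\int_y^x(\phi(s+t)-\phi(s))\,dt$ gives
$$x_{i+1}s_{i+1}^M\le\tfrac12MT^{M-1}x_i^2,\tag{13}$$
which also holds trivially if $x_{i+1}=0$.

Choose $0<\varepsilon<\sigma/8$ with $M(T^*+1)^{M-1}\varepsilon\le(\sigma/4)^M$. Choose $k$ with $x_k(T^*)<\varepsilon$, and then $T\in(T^*,T^*+1)$ with $x_k(T)<\varepsilon$ and $s_k(T)>\sigma/2$. Suppose that $i\ge k$ and $x_{l+1}\le x_l/2$ for $k\le l<i$. Since $x_{i+1}\le x_i$, we have $s_{i+1}\ge\sigma/2-2\varepsilon\ge\sigma/4$, and (13) gives $x_{i+1}\le x_i/2$. By induction every $s_i(T)$ is positive, as required.

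Hence $s_L(T^*)=0$. Since $s_L(1)=1$, we have $T^*>1$. □

The main theorem follows.

**Theorem 5.1.** *For every $n\ge3$, every $2\le L\le\infty$, all prizes $v_1\ge v_2\ge\dots>0$ and every fee $0\le c<v_1$, the auction has exactly one symmetric equilibrium. There is a threshold $c^*\in(0,v_1)$, independent of $c$, with the following properties.*

1. *If $c\le c^*$, everybody enters, the bid distribution does not depend on $c$, and each player's payoff is $c^*-c$.*
2. *If $c>c^*$, the payoff is zero, and the probability of entry is less than one and strictly decreasing in $c$.*

*Proof.* Put $c^*=v_1(T^*)^{-m}$. By Lemma 5.3, the conditions of Lemma 3.2 hold exactly when
$$T=\min\{T^*,(v_1/c)^{1/m}\},$$
where $v_1/0=\infty$. The payoff is $v_1T^{-m}-c$. The probability of staying out is $s_L(T)/T$. It vanishes at $T^*$, and by Lemmas 5.2 and 5.3 it is positive and strictly decreasing on $[1,T^*)$. □

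These results also justify a search on the payoff, as proposed in [1]. A guess $T$ is too large exactly when it is infeasible, so for finite $L$ bisection on feasibility converges to $T^*$.

## 6 Large Populations

We now take $L=\infty$, $v_k=1$ and $c=0$. For $\nu>0$, define $\lambda_k=\lambda_k(\nu)$ by
$$e^{\lambda_1}=\nu+1,\qquad e^{\lambda_{k+1}}=e^{\lambda_k}-\lambda_k .$$
The sequence decreases to $0$, so telescoping gives $\sum_k\lambda_k(\nu)=\nu$. The equilibrium of the Poisson game with mean population $n$ is $(\lambda_k(n)/n)_k$ [9, 10]. The inequalities of §4 show that the $n$-player equilibrium satisfies the same recursion as an inequality, and this is enough to compare the two.

**Theorem 6.1.** *Let $p$ be the symmetric equilibrium of the $n$-player LUPI game with unbounded bids, and let $w$ be a player's probability of winning.*

1. *Every $p_k$ is positive, and $\frac1{n+3/2}\le w\le\frac1n$ for $n\ge5$.*
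2. *$\sum_k|p_k-\lambda_k(n)/n|=O(\log^2n/n)$.*
3. *As $n\to\infty$, a bid drawn from $p$ and multiplied by $(\ln n)/n$ converges in distribution to the uniform law on $[0,1]$.*

*Proof.* Everybody enters, by Theorem 5.1. If $p_k$ were the last positive term, then $w_{k+1}\ge w_k+p_k^m$, and bidding $k+1$ would be a profitable deviation. So all $p_k$ are positive and all $w_k$ equal $w$.

Let $q_r=\lim_kA_r(p_1,\dots,p_k;S_k)$ be the probability that none of $r$ independent bids is unique. Letting $k\to\infty$ in $w_k=w$ gives $q_{n-1}=w$. By symmetry, $nw=1-q_n$. For $n\ge5$, Proposition 4.1 gives $q_n\le\frac32w$. This proves part 1, and also
$$p_1=1-w^{1/m}\le\frac{\ln(n+3/2)}{n-1}.\tag{14}$$

Now let $n$ be large. Consider the systems that arise when Lemma 3.1 is applied to bids $j$ and $j+1$, measured in units of $\tau$. Uniformly in $j$, their total mass lies between $\frac23M+1-O(\log n)$ and $\frac23M+1$, by (14). They have $I<1.1$ by (10), and $\kappa\ge1-1/M$ for $r=M$. Applying Lemma 4.1 and returning to probability units gives
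$$A_M\ge\big(1-O(\log n/n)\big)A_{M-1}.$$
So Lemma 3.1 applies with $\theta=n+C\ln n$ for an absolute constant $C>0$:
$$e^{\theta p_{j+1}}\le e^{\theta p_j}-\theta p_j\qquad\text{for all }j.\tag{15}$$

Define $\nu$ by $\nu+1=(n+\frac32)^{\theta/(n-1)}$. Then $n\le\nu=n+O(\log^2n)$. The map $y\mapsto\ln(e^y-y)$ is increasing on $[0,\infty)$. By (14), (15) and induction, both $\theta p_k$ and $\lambda_k(n)$ are at most $\lambda_k(\nu)$. These three sequences have sums $\theta$, $n$ and $\nu$, so
$$\sum_k|np_k-\lambda_k(n)|\le(\theta-n)+(\nu-\theta)+(\nu-n)=O(\log^2n).$$
This is part 2.

For part 3, fix $0<\varepsilon<1$. Summing (15) shows that the bids with $\theta p_k\le(1-\varepsilon)\ln n$ have total probability at most $n^{-\varepsilon}$. The other bids form an initial segment of the integers. By (14), on that segment
$$(1-\varepsilon-o(1))\frac{\ln n}n\le p_k\le(1+o(1))\frac{\ln n}n .$$
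Letting $n\to\infty$ and then $\varepsilon\to0$ completes the proof. □

Thus, for this game, the Poisson model gives the equilibrium probability of any set of bids to within $O(\log^2n/n)$, and its cutoff near $n/\ln n$ also holds when the number of players is known.
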